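\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}

\title{Affine ANEC selects the geometry of homogeneous cosmologies but not the topology of inhomogeneous ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Null completeness and the averaged null energy condition (ANEC) are known to exclude open Friedmann--Robertson--Walker (FRW) universes, non-static flat ones, and non-static Bianchi~I universes. We determine how far this selection rule extends. First, we prove it for all spatially homogeneous four-dimensional spacetimes, with no restriction on shear, tilt or matter content. A null complete homogeneous model obeying the ANEC is of Bianchi type~IX, is a Kantowski--Sachs model whose spheres have constant radius, or is covered by Minkowski space. Second, we prove that without symmetry there is no topological selection at all. Every closed manifold of dimension at least three is a Cauchy surface of a smooth, null and timelike complete spacetime with bounded curvature invariants that satisfies the ANEC along every null geodesic. This includes the tori and hyperbolic manifolds that are excluded for non-static FRW metrics.
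\end{abstract}

\noindent\textbf{Keywords:} averaged null energy condition, geodesic completeness, Bianchi cosmology, spatial topology

\section{Introduction}

Can an energy condition decide the shape of a universe with no beginning and no end? The singularity theorems \cite{Penrose,HP} suggest that complete cosmologies are rare, and their focusing arguments survive when pointwise energy conditions are replaced by averages along geodesics \cite{Tipler,CE,Borde}. The ANEC is the most natural such average, since it has support in quantum field theory, at least on achronal geodesics \cite{GO}.

Burwig and Easson \cite{BE1,BE2} proved that a null complete FRW universe obeying the ANEC is closed, or else static and flat. Garcia-Saenz, Hua and Sherif \cite{GHS} studied Bianchi~I models under the pointwise null energy condition (NEC). They asked for theorems covering general anisotropic or inhomogeneous spacetimes, and for an analysis under the ANEC. Zhang and Zhou \cite{ZZ} then extended the ANEC obstruction to Bianchi~I. To our knowledge these are the strongest results of this type for the ANEC.

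Without symmetry, topological restrictions are known under further hypotheses. Galloway and Ling \cite{GL} assume the NEC and expansion in all directions. Galloway, Ling and Ohanyan \cite{GLO} assume the dominant energy condition in $2+1$ dimensions, and use the null splitting theorem \cite{Gal}. On the existence side, M\"uller \cite{Muller} showed that conformal changes produce NEC spacetimes of any compact spatial topology that are complete to the future. Completeness in both time directions is the difficulty.

We settle both the homogeneous and the general problem. Theorem~\ref{thm:hom} covers every Bianchi type and the Kantowski--Sachs class. It contains the flat/open obstruction of \cite{BE2} for smooth scale factors, and it assumes only that the lower limit of the averages is nonnegative. Theorem~\ref{thm:any} shows that a symmetry hypothesis is indispensable. Every closed three-manifold carries a complete cosmology satisfying the ANEC in the strict sense of \cite{BE2}.

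Section~\ref{sec:setup} fixes the averaging conventions and recalls a Riccati estimate. Section~\ref{sec:hom} gives the homogeneous classification, and Sec.~\ref{sec:any} describes the inhomogeneous construction. Section~\ref{sec:concl} compares the two results. Proofs are in the appendices.

\section{Null completeness and the affine ANEC estimate}
\label{sec:setup}

Metrics are smooth, with signature $(-,+,\dots,+)$. We set $8\pi G=1$, so the Einstein equations give $T(k,k)=\Ric(k,k)$ for null $k$. On a complete null geodesic with affine parameter $\lambda$ and tangent $k$, put
\begin{equation}
I(\lambda_-,\lambda_+)=\int_{\lambda_-}^{\lambda_+}\Ric(k,k)\,d\lambda,
\qquad
\underline I=\lim_{L\to\infty}\ \inf_{\pm\lambda_\pm\ge L}I(\lambda_-,\lambda_+).
\end{equation}
As in \cite{BE2}, the \emph{ANEC} holds on the geodesic if $I$ has a limit $I_{\rm ANEC}\in[0,+\infty]$ as $\lambda_\pm\to\pm\infty$ independently. We call the weaker requirement $\underline I\ge0$ the \emph{lower ANEC}. Our obstruction assumes only the lower ANEC, and our examples satisfy the full one.

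The following estimate is that of \cite[App.~C]{BE2}, based on \cite{Gal81,FG}; see also \cite{ZZ}. A prime denotes $d/d\lambda$.

\begin{lemma}[Riccati estimate]
\label{lem:ric}
Suppose that $\Ric(k,k)=-2(f'+f^2+v)$ on a complete null geodesic, where $f\in C^1(\R)$ and $v\ge0$ is continuous. Then
\[
\underline I\le-2\int_\R(f^2+v)\,d\lambda .
\]
\end{lemma}

In four dimensions, let $\mathcal R=R(\cdot,k)k$ be the tidal operator on the screen $k^\perp/k$. Suppose that $b'+b^2+\mathcal R=0$ has a symmetric solution defined for all $\lambda$. Taking $f=\frac12\tr b$ and $v=\frac12\tr b^2-f^2$ gives
\begin{equation}
\underline I\le-\int_\R\tr b^2\,d\lambda .
\label{eq:optical}
\end{equation}
The lower ANEC then forces $b=0$ and $\mathcal R=0$. Such a solution exists on every complete null geodesic without conjugate points \cite{EO,BEE}. In particular it exists on every complete \emph{null line}, that is, on every complete achronal null geodesic.

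\section{ANEC obstruction in homogeneous spacetimes}
\label{sec:hom}

A spatially homogeneous spacetime has the form $g=-dt^2+h_t$ on $\mathcal T\times S$. Here $\mathcal T$ is an open interval, and a connected Lie group acts transitively on the three-manifold $S$, preserving every $h_t$. Completeness and the ANEC lift to covers, so we take $S$ simply connected. There are then two standard cases \cite{EM,Collins}. In a Bianchi model, $S$ is a Lie group and each $h_t$ is left invariant. In a Kantowski--Sachs model,
\begin{equation}
g=-dt^2+a(t)^2dx^2+r(t)^2d\Omega^2\qquad\text{on }\mathcal T\times\R\times S^2 .
\label{eq:KS}
\end{equation}

\begin{thm}[Homogeneous affine-ANEC classification]
\label{thm:hom}
Let a four-dimensional spatially homogeneous spacetime be null complete and satisfy the lower ANEC on every null geodesic. Then its universal cover is one of the following:
\begin{enumerate}
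\item[\textup{(a)}] a Bianchi~IX model, with $S=S^3$;
\item[\textup{(b)}] a Kantowski--Sachs model \eqref{eq:KS} with $r$ constant;
\item[\textup{(c)}] Minkowski space.
\end{enumerate}
\end{thm}

Appendices~\ref{app:hom} and~\ref{app:twist} contain the proof.

All three cases occur, as global de Sitter space, the Nariai spacetime and Minkowski space show. Anisotropy therefore opens exactly one new spatial geometry, $\R\times S^2$, and only with a frozen sphere. Flat and open FRW models are of Bianchi types I and V, so their obstruction is a special case.

\paragraph{Mechanism.}
Light rays orthogonal to the orbits of a two-dimensional subgroup form a congruence without caustics. Equation~\eqref{eq:optical} bounds their averaged null energy by minus the accumulated squared expansion and shear. For flat FRW this is the bulk term $-2\int H^2a^{-1}dt$ of \cite{BE2}, and for Bianchi~I it is the bound of \cite{ZZ}. The orbits must therefore be totally geodesic.

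This leaves only Minkowski space among Bianchi types I--VIII, apart from one family of type VII$_0$:
\begin{equation}
g=-dt^2+a(t)^2dx^2+\bigl|dy+\beta(t)e^{ix}dx\bigr|^2,
\qquad y\in\mathbb C,\quad\beta(t)\in\mathbb C .
\label{eq:twist}
\end{equation}
Here the rays orthogonal to the $y$-planes saturate the ANEC for all $a$ and $\beta$. We exclude this family by a variational argument for the other rays.

\section{ANEC and completeness on arbitrary closed spatial sections}
\label{sec:any}

\begin{thm}[No topological obstruction]
\label{thm:any}
Let $\Sigma$ be a closed connected manifold of dimension $n\ge3$. There is a smooth globally hyperbolic spacetime $(M,g)$, with a spacelike Cauchy surface diffeomorphic to $\Sigma$, such that:
\begin{enumerate}
\item[\textup{(a)}] it is null and timelike geodesically complete, and its scalar polynomial curvature invariants are bounded;
\item[\textup{(b)}] $I_{\rm ANEC}$ exists in $[0,+\infty]$ on every null geodesic;
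\item[\textup{(c)}] $I_{\rm ANEC}>0$ except on the generators of one null hypersurface, along which $\Ric(k,k)\equiv0$.
\end{enumerate}
\end{thm}

We define the metric here and verify its properties in Appendix~\ref{app:any}.

\begin{remark}
The exceptional geodesics cannot be removed when $n=3$ and $\pi_1\Sigma$ is infinite. The universal cover then has noncompact slices, so it contains achronal null segments from arbitrarily early to arbitrarily late slices. Deck transformations move them through a fixed compact set, and they subconverge to a null line. On that line $\underline I\le0$ by \eqref{eq:optical}.
\end{remark}

\subsection{The two caps}

Choose a Morse function on $\Sigma$ with a regular level $F$ such that the critical points of index at most one lie below $F$ and all others lie above it. Then $\Sigma=W_1\cup_FW_2$, which is a Heegaard splitting when $n=3$. Reversing the sign on $W_2$, each $W_i$ carries a Morse function whose indices are at most $n-2$. Fix a metric $h_F$ on $F$.

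The next lemma is a standard kind of statement in the theory of $p$-convexity \cite{Sha,Wu}.

\begin{lemma}
\label{lem:convex}
Each $W_i$ has a metric $h$ and a function $x\le0$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $x^{-1}(0)=F$, and $x$ has no critical values in $[-4,0]$.
\item[\textup{(ii)}] $h=dx^2+h_F$ on $\{x\ge-1\}\cong[-1,0]\times F$.
\item[\textup{(iii)}] On $\{x\le-2\}$, the trace of $\Hess x$ over every tangent hyperplane is at least some $c_0>0$.
\end{enumerate}
\end{lemma}

Choose $A\ge2$ so large that, on both halves,
\begin{equation}
c_0A\ge2\max|\Ric_h|,
\qquad
A|\nabla x|^2>|\Hess x|\quad\text{on }\{-4\le x\le-\tfrac12\}.
\label{eq:A}
\end{equation}
Let $0<\epsilon\le1/A$ be a parameter, to be chosen last. Take a smooth nondecreasing function $z(x)$ with
\[
z=\epsilon\ \ (x\le-3),\qquad z=1/A\ \ (x\ge-2),\qquad dz/dx\le1 .
\]
Define $\varphi(x)$ by $\varphi(0)=\frac12$ and $\varphi_x/\varphi=1/z$. Then $\varphi$ is positive, increasing and convex, and for $x\ge-2$ it does not depend on $\epsilon$.

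Let $m(t)$ be smooth, even and convex, with $m=|t|$ for $|t|\ge1$ and $t\,m_t>0$ for $t\ne0$. Let $\zeta(x)$ be smooth and nondecreasing, equal to $0$ for $x\le-\frac12$ and to $1$ for $x\ge-\frac14$. The \emph{caps} are $C_i=\R\times W_i$, with metric
\begin{equation}
g_0=-f^2dt^2+h,\qquad f=(1-\zeta)\,\varphi(x)+\zeta\,(1+m_tx).
\label{eq:cap}
\end{equation}
The coordinate $t$ increases to the future in $C_1$ and to the past in $C_2$. The metric is static for $t\ge1$ and for $t\le-1$. We call $\{x\le-2\}$ the \emph{core} of a cap and $\{x=0\}$ its \emph{seam}.

\subsection{The connecting strip}

In the Minkowski plane with metric $-du\,dv$, consider the unit-speed timelike curve $\Gamma_1(t)=(U(t),V(t))$, where
\begin{equation}
U_t=e^{-m},\quad V_t=e^{m},\qquad U=e^t,\quad V=-e^{-t}\ \ \text{for }t\le-1 .
\end{equation}
It is a graph $u=G(v)$ over the whole $v$-axis, and $G$ increases from $0$ to a finite value $U_\infty$. Its slope is $e^{-2m}$, so the part with $t\le0$ is strictly convex.

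Put $\Gamma_2=-\Gamma_1$, and let
\[
D=\{-G(-v)\le u\le G(v)\}
\]
be the strip between the two curves. Give $D\times F$ the product metric $g_0=-du\,dv+h_F$. Form $M$ by gluing the seam of $C_i$ to $\Gamma_i\times F$, matching the parameter $t$. In the Fermi coordinates
\begin{equation}
(u,v)=\pm(U-xU_t,\;V+xV_t)
\label{eq:fermi}
\end{equation}
one has $-du\,dv=-(1+m_tx)^2dt^2+dx^2$. This agrees with \eqref{eq:cap} near $x=0$, so $g_0$ is smooth on $M$.

\subsection{The conformal factor}

For $t\le-1$ the lapse $f$ has a maximum in the \emph{band} $-\frac12\le x\le-\frac14$. Light can linger there forever and accumulate negative curvature from $F$. We suppress that contribution by a conformal expansion, a device also used in \cite{Muller}.

Let $0\le\chi(x)\le1$ be smooth, equal to $1$ on the band and supported in $(-1,0)$. Let $0\le\omega(t)<1$ be smooth, equal to $0$ for $t\ge-1$ and to $1-e^t$ for $t\le-2$. Set
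\begin{equation}
g=w^{-2}g_0,\qquad
w=\begin{cases}1-\chi(x)\,\omega(t)&\text{on }C_1\text{ and }C_2,\\ 1&\text{on }D\times F.\end{cases}
\label{eq:final}
\end{equation}
For small $\epsilon$, this is the metric of Theorem~\ref{thm:any}.

\paragraph{Mechanism.}
The cores satisfy the NEC strictly. A light ray that enters or leaves a core gains averaged null energy of order $1/\epsilon$ times its frequency. The loss during a trip outside the cores is bounded independently of $\epsilon$.

A ray avoiding both cores could receive no such compensation. The only places to linger are the band of $C_1$ in the far past and the band of $C_2$ in the far future. The null hypersurface $\{u=0\}\times F$ separates these causally, and its generators turn out to be the only rays that miss the cores. The use of a horizon to control maximizing geodesics recalls the example of Ehrlich and Galloway \cite{EG}, which has null lines but no timelike lines.

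\section{Conclusions}
\label{sec:concl}

Among homogeneous cosmologies, completeness and the ANEC select the spatial geometry. The universal cover of a slice is $S^3$ or $\R\times S^2$, unless the spacetime is static and flat. Shear and tilt do not rescue any of the other Bianchi types.

Among all cosmologies, the same two requirements place no restriction on compact spatial topology. In particular, they allow every closed hyperbolic three-manifold. Passing to the universal cover gives complete ANEC spacetimes on $\R^4$ that are invariant under a cocompact hyperbolic lattice. A discrete cocompact symmetry is thus no substitute for homogeneity.

The stress tensor in Theorem~\ref{thm:any} is defined by the Einstein equations. We do not claim that it comes from a particular matter model, or that the construction is stable under perturbations. What the theorem shows is that an argument for a topological restriction must use a further hypothesis, such as symmetry, a pointwise energy condition or genericity.

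\appendix

\section{Proofs for Sections~\ref{sec:setup} and~\ref{sec:hom}}
\label{app:hom}

\begin{proof}[Proof of Lemma~\ref{lem:ric}]
Put $Q(s)=\int_0^s(f^2+v)\,d\lambda$. We claim that
\[
\limsup_{s\to\infty}(f+Q)\ge Q(\infty).
\]
If $Q(\infty)$ is finite, then $f\to0$ along a sequence, which proves the claim. If $Q(\infty)=\infty$ and $f+Q\le C$ eventually, then eventually $Q>C$ and $Q'\ge(Q-C)^2$. This forces blow-up at finite $s$, which is impossible.

The same argument applies to $-f(-s)$ and $v(-s)$. The integral $I$ is $-2$ times the sum of the two one-sided expressions, and their endpoints may be chosen independently.
\end{proof}

\begin{lemma}
\label{lem:orbits}
In a Bianchi model satisfying the hypotheses of Theorem~\ref{thm:hom}, let $\mathfrak h$ be a two-dimensional subalgebra, with $h_t$-unit normal $\nu$. Then, for all $t$ and all $X\in\mathfrak h$,
\begin{equation}
\partial_th_t(X,X)=0,\qquad h_t([\nu,X],X)=0 .
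\label{eq:orbits}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2$ be the Killing fields generated by a basis of $\mathfrak h$. They are everywhere independent and tangent to the slices. Start a null geodesic at time $t$ from the identity of $S$, with $k=\partial_t\pm\nu$. The conserved quantities $g(k,\xi_j)$ vanish, so the $\xi_j$ are Jacobi fields spanning the screen for all $\lambda$.

Hence $b\xi_j=\nabla_k\xi_j$ defines a global solution of the Riccati equation. It is symmetric, because the Killing equation gives
\[
g(\nabla_k\xi_1,\xi_2)-g(\nabla_k\xi_2,\xi_1)=g(k,[\xi_1,\xi_2])=0 .
\]
By \eqref{eq:optical}, $b=0$. For the Killing field $\xi$ generated by $X$, both $\partial_t+\nu$ and $\partial_t-\nu$ therefore annihilate $g(\xi,\xi)$ at the initial point. At the group element $\exp(s\nu)$ we have $g(\xi,\xi)=|\mathrm{Ad}_{\exp(-s\nu)}X|^2_{h_t}$. This gives \eqref{eq:orbits}.
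\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
For the metric \eqref{eq:KS}, the rays in the $x$-direction carry the global solution $b=(r'/r)\,\mathrm{Id}$. Hence $r$ is constant, which is case (b).

In a Bianchi model the Lie algebra is $\mathfrak{su}(2)$, $\mathfrak{sl}(2,\R)$, or solvable. The first gives case (a).

For $\mathfrak{sl}(2,\R)$, fix $t$ and write $[X,Y]=L(X\times Y)$, where $L$ is self-adjoint, invertible and indefinite \cite{Milnor}. The plane $\nu^\perp$ is a subalgebra exactly when $h_t(L\nu,\nu)=0$, so there are infinitely many such planes. On each of them, \eqref{eq:orbits} reads $h_t(L(\nu\times X),X)=0$. This says that the quadratic form of $L$ restricts to a multiple of the metric. By eigenvalue interlacing, the multiple is the middle eigenvalue $\mu$ of $L$. The nonzero quadratic form $L-\mu$ would then vanish on infinitely many planes, whereas it can vanish on at most two.

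A solvable three-dimensional algebra has a two-dimensional abelian ideal $\mathfrak h$. By \eqref{eq:orbits}, the metric on $\mathfrak h$ is independent of $t$, and $\mathrm{ad}_\nu$ is skew on $\mathfrak h$.

If $\mathrm{ad}_\nu$ vanishes there, the algebra is abelian and every plane is a subalgebra. Then $h_t$ is constant, and null completeness gives $\mathcal T=\R$. This is case (c).

Otherwise the group is $\mathbb C\rtimes\R$, with left-invariant forms $dx$ and $e^{-ix}dy$, and the metric is \eqref{eq:twist}. Appendix~\ref{app:twist} shows that $\beta$ is constant. The coordinate $y-i\beta e^{ix}$ then puts the metric in Bianchi~I form, and we are again in case (c).
\end{proof}

\section{The twisted type VII$_0$ family}
\label{app:twist}

Assume that \eqref{eq:twist} is null complete and satisfies the lower ANEC. We prove that $\beta$ is constant. Write
\[
y=y_1+iy_2,\qquad \mathcal F_1+i\mathcal F_2=\frac{\beta_t}{a}\,e^{ix},\qquad d\eta=\frac{dt}a,\qquad\Theta=\int_{\mathcal T}d\eta .
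\]

\subsection{An identity along oblique rays}

The momentum conjugate to $y$ is conserved. Call a ray \emph{axial} if this momentum vanishes and \emph{oblique} otherwise. Using the screw symmetry and an affine rescaling, we normalize the momentum of an oblique ray to $(1,0)$. Then
\[
k=\cosh\rho\,\partial_t+\sinh\rho\,e_x+\partial_{y_1},
\]
where $e_x$ is the unit normal to the $y$-planes in a slice. Put $P=a\sinh\rho$, $\mathcal E=a\cosh\rho$ and $H=a_t/a$. The geodesic equation gives
\begin{equation}
\frac{dP}{dt}=-a\mathcal F_1,\qquad
\rho'=-\mathcal F_1-H\sinh\rho,\qquad
\kappa:=\frac{\mathcal E'}{\mathcal E}=\frac H{\cosh\rho}-\mathcal F_1\tanh\rho .
\label{eq:motion}
\end{equation}
The Kaluza--Klein curvature formulas over the base $-dt^2+a^2dx^2$ give
\[
\Ric(k,k)=-\frac{a_{tt}}a-\mathcal F_1^2-\frac12\mathcal F_2^2
+\frac{\cosh\rho}a\,\partial_x\mathcal F_1+\sinh\rho\,\partial_t\mathcal F_1 .
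\]
Differentiating $\kappa$ gives
\[
\kappa'+\kappa^2=\frac{a_{tt}}a+\mathcal F_1^2
-\frac{\sinh^2\rho}{a\cosh\rho}\,\partial_x\mathcal F_1-\sinh\rho\,\partial_t\mathcal F_1 .
\]
Since $\partial_x\mathcal F_1=-\mathcal F_2$, the two formulas combine to
\begin{equation}
\Ric(k,k)=-\kappa'-\kappa^2-\frac12\mathcal F_2^2-\frac{\mathcal F_2}{\mathcal E}.
\label{eq:twistid}
\end{equation}

\subsection{Short conformal lifetime}

Suppose $\Theta\le2\pi$. On any oblique ray define $\sigma$ by $d\sigma=d\lambda/\mathcal E=d\eta/\cosh^2\rho$. We can choose its origin so that $-\pi<\sigma<\pi$. With $\vartheta=\kappa-\mathcal E^{-1}\tan(\sigma/2)$, Eq.~\eqref{eq:twistid} becomes
\[
\Ric(k,k)=-\vartheta'-\tfrac12\vartheta^2-\tfrac12\kappa^2-\tfrac12\bigl(\mathcal F_2+\mathcal E^{-1}\bigr)^2 .
\]
Lemma~\ref{lem:ric}, with $f=\vartheta/2$, forces $\vartheta\equiv\kappa\equiv0$. Then $\tan(\sigma/2)\equiv0$, which is impossible. Hence $\Theta>2\pi$.

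\subsection{Long conformal lifetime}

Suppose, for a contradiction, that $\beta_t(t_0)\ne0$.

\paragraph{Oblique null lines.}
On an oblique null line, $\mathcal R=0$ by \eqref{eq:optical}. The Killing field $\xi=\partial_{y_2}$ is a unit Jacobi field orthogonal to $k$. In a parallel screen frame it is affine in $\lambda$ and has constant length, so it is constant. Since $|\nabla_k\xi|=|\mathcal F_2|/2$, we get $\mathcal F_2=0$ along the line. This has two consequences.

First, $x+\arg\beta_t$ is constant along the line near $t_0$. This fixes $dx/dt$ at $t_0$, so all oblique null lines have the same value $P(t_0)=P_*$. If there are no such lines, choose $P_*$ arbitrarily.

Second, \eqref{eq:twistid} gives $\kappa'+\kappa^2=0$ on $\R$, so $\kappa=0$ and $\mathcal E$ is constant. Therefore
\begin{equation}
(\eta-x)'=\frac1{\mathcal E+P}\ge\frac1{2\mathcal E},
\label{eq:lag}
\end{equation}
and $\eta-x$ is unbounded along the line.

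\paragraph{Maximizers.}
Fix $t_-<t_0<t_+$ and $c\in\R$. Maximize the increment of $y_1+cx$ among causal curves from the slice $t_-$ to the slice $t_+$. Translations of $y$ and the shift $x\mapsto x+2\pi$ are isometries, so the initial point may be kept in a compact set, and a maximizer exists.

A maximizer is achronal, since a timelike piece would allow a larger increment. It is therefore an unbroken null geodesic. The first variation at its endpoint shows that its spatial momentum there is $dy_1+c\,dx$, up to positive scale. So it is oblique, with $P(t_+)=c-\mathrm{Re}(\beta e^{ix})$. By \eqref{eq:motion}, $P(t_0)\to\pm\infty$ as $c\to\pm\infty$.

Two maximizers for the same $c$ cannot cross transversally in the cylinder $(t,\,x\bmod2\pi)$ at an interior time. If they did, we could translate them so that they meet and then exchange their final parts. The two resulting increments would sum to twice the maximum, so both broken curves would be maximizers.

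\paragraph{A forced crossing.}
Consider the set of $c$ admitting a maximizer with $P(t_0)\le P_*+1$, and the set of $c$ admitting one with $P(t_0)\ge P_*+1$. Both sets are closed and nonempty, and they cover $\R$. Some $c$ therefore admits a maximizer of each kind.

Let $[t_-,t_+]$ exhaust $\mathcal T$. After translations, a subsequence of these pairs converges to two null lines. By the definition of $P_*$, the second limit is axial and moves towards increasing $x$, so $\eta-x$ is constant on it. The first limit is oblique, or is axial and moves towards decreasing $x$. Along it, $\eta-x$ increases by more than $4\pi$, by \eqref{eq:lag} or because $2\Theta>4\pi$.

The two limits thus cross transversally in the cylinder, and so do the approximating maximizers. This contradiction shows that $\beta$ is constant. \qed

\section{Proofs for Section~\ref{sec:any}}
\label{app:any}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
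Let $\psi$ be the Morse function on $W_i$. Choose a metric $h^0$ for which, at each critical point, the Hessian has only the eigenvalues $-1$ and $n$. At most $n-2$ of them are negative, so every hyperplane trace there is at least $2$.

For $h=e^{2\alpha\psi}h^0$ and $\Psi=e^{2\alpha\psi}$,
\[
\Hess_h\Psi=2\alpha\Psi\bigl(\Hess_{h^0}\psi+\alpha|\nabla\psi|^2_{h^0}\,h^0\bigr).
\]
For large $\alpha$, all hyperplane traces are positive on the compact manifold $W_i$. Near the critical points the first term ensures this, and elsewhere the second does. An increasing affine function of $\Psi$ gives $x$ with property (i). Finally, modify $h$ in $\{x>-2\}$ to obtain (ii).
\end{proof}

The definition of $(M,g)$ is symmetric under exchanging the caps and reversing time. Each statement about $C_1$ thus has a mirror statement for $C_2$. The coordinate $u$ is nondecreasing along future-directed causal curves in $D\times F$. Since $u>0$ on $\Gamma_1$ and $u<0$ on $\Gamma_2$,
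\begin{equation}
\text{no future-directed causal curve goes from $C_1$ to $C_2$.}
\label{eq:oneway}
\end{equation}

\subsection{Global hyperbolicity, completeness and curvature}

Put $\tau=eu+v/e$ on $D\times F$, where $e$ is Euler's number, and extend $\tau$ to each cap as a function of $t$ alone. It is continuous and strictly increasing along future-directed causal curves. It is proper because $u$ is bounded on $D$.

The time function $\tau$ makes $M$ strongly causal, so no inextendible causal curve has an end imprisoned in a compact set. The level sets of $\tau$ are therefore Cauchy surfaces. By \eqref{eq:fermi}, the level $\tau=0$ continues the slices $t=-1$ of both caps smoothly across the strip. It is spacelike and diffeomorphic to $\Sigma$.

Consider the region
\[
\mathcal S=\{t\ge1\text{ in }C_1\}\ \cup\ \{u\ge U(1),\ v\ge V(1)\text{ in }D\times F\}.
\]
A future-directed causal curve cannot leave it. The coordinates \eqref{eq:fermi} cover its part in the strip, with lapse $1+x\ge1$. Thus $g=g_0$ is static throughout $\mathcal S$, and its lapse has a positive lower bound.

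Every future-inextendible causal geodesic of $g$ has one of three fates.
\begin{enumerate}
\item It eventually stays in $D\times F$. It is then a geodesic of the product metric and is future complete.
\item It meets $C_1$ at arbitrarily large $t$, and so eventually stays in $\mathcal S$. Conservation of the static energy makes $t$ grow at most linearly in the affine parameter, so it is future complete.
\item It meets $C_2$ at arbitrarily negative $t$. By strict convexity, no straight segment in $D$ joins two points of $\Gamma_2$ with $t<0$. Together with \eqref{eq:oneway}, this shows that it eventually stays in $\{t\le-1\}\subset C_2$.
\end{enumerate}
In the third case, let $K$ be the tangent and $s$ the affine parameter for $g$. Since $f$ is static there,
\[
\left|\frac d{ds}\Bigl(\frac{f^2}{w^2}\frac{dt}{ds}\Bigr)\right|
=\left|\frac{w_t}w\,g(K,K)\right|,
\]
and the right side is bounded. As $w\le1$ and $f$ is bounded below, $|dt/ds|$ grows at most linearly. The geodesic is again future complete. Past completeness follows by symmetry.

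In orthonormal frames adapted to \eqref{eq:cap}, the curvature of $g_0$ and the first two derivatives of $w$ are bounded. The curvature of $g$ in the rescaled frames is a sum of terms of the form $w^2\,\mathrm{Riem}(g_0)$, $w\Hess w$ and $(\nabla w)^2$, so it is bounded too. On the strip, the curvature is that of $F$. This proves Theorem~\ref{thm:any}(a).

\subsection{Light rays in the caps}

The metrics $g$ and $g_0$ have the same unparametrized null geodesics. From now on $\lambda$ is affine for $g_0$, a dot denotes $d/d\lambda$, and $k$ is the corresponding tangent. The affine element for $g$ is $w^{-2}d\lambda$. The conformal transformation law of the Ricci tensor shows that the ANEC integral of $g$ is $\int q\,d\lambda$, where
\begin{equation}
q=w^2\Ric_{g_0}(k,k)+(n-1)\,w\,\ddot w .
\label{eq:q}
\end{equation}
Below, $C$ denotes positive constants that depend on neither the ray nor $\epsilon$.

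In a cap, define the energy $E=f^2|\dot t|$. It obeys $d\log E/dt=f_t/f$, and $f_t$ vanishes unless $|t|\le1$ and $x\ge-\frac12$. Hence $E$ changes by at most a factor $C$ during any stay in a cap.

On the strip and in the collars $x\ge-1$, the metric $g_0$ is a product with $(F,h_F)$. The length $p$ of the $F$-component of $k$ is conserved there. In the collars,
\begin{equation}
E^2/f^2=\dot x^2+p^2,\qquad \ddot x=-ff_x\,\dot t^{\,2}.
\label{eq:collar}
\end{equation}

\begin{lemma}[Turning points]
\label{lem:turn}
Along a light ray, a critical point of $x$ is
\begin{enumerate}
\item[\textup{(i)}] a strict local maximum if $-4\le x\le-\frac12$, or if $-4\le x\le0$ and $t>0$;
\item[\textup{(ii)}] a strict local minimum if $-\frac14\le x\le0$ and $t<0$.
\end{enumerate}
A stay in any of the regions
\[
\{-2\le x\le-\tfrac12\},\qquad\{-2\le x\le0,\ t\ge1\},\qquad\{-\tfrac14\le x\le0,\ t\le-1\}
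\]
lasts a $t$-time of at most $C$. Every stay in $\{-4\le x\le-\frac12\}$ is finite.
\end{lemma}

\begin{proof}
For $x\le-\frac12$ the lapse is $\varphi(x)$. The unit spatial direction $\mathbf e$ of a ray then satisfies $\nabla_{\mathbf e}\mathbf e=-z^{-1}(\nabla x)^\perp$. At a critical point of $x$, its second derivative with respect to arclength is $\Hess x(\mathbf e,\mathbf e)-|\nabla x|^2/z$. This is negative by \eqref{eq:A}.

In the collar,
\[
f_x=(1-\zeta)\varphi_x+\zeta m_t+\zeta_x(1+m_tx-\varphi).
\]
On the support of $\zeta_x$ we have $1+m_tx\ge\frac12\ge\varphi$, so $f_x>0$ when $t>0$. For $x\ge-\frac14$ and $t<0$ we have $f_x=m_t<0$. Equation~\eqref{eq:collar} now gives (i) and (ii).

Each listed region is static with compact spatial section, and contains critical points of only one kind. If stays were arbitrarily long, a limit of time translates would be a ray remaining in that static geometry for all time. On it, $x$ would be eventually monotone and would converge. A further limit of time translates would have constant $x$, contradicting strictness. The three displayed regions do not involve $\epsilon$.
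\end{proof}

An \emph{excursion} is a maximal open parameter interval on which the ray lies outside both cores. An end of an excursion is \emph{finite} if the ray reaches a core there. By Lemma~\ref{lem:turn}, the ray crosses $x=-2$ transversally at a finite end. On the core side, $x$ then continues monotonically down to $-4$. We call this segment the \emph{descent} belonging to that end. Different ends have descents with disjoint interiors, so excursions cannot accumulate at a finite parameter value.

\begin{lemma}[Gain in the cores]
\label{lem:gain}
In the cores, $q>0$. On each descent, $\int q\,d\lambda\ge c_1E/\epsilon$, where $c_1>0$ is independent of the ray and of $\epsilon$.
\end{lemma}

\begin{proof}
In a core, $w=1$ and the metric is static. The usual expression for the static null curvature (see, for example, \cite{WWZ}) is
\[
q=\frac{E^2}{f^2}\Bigl[\Ric_h(\mathbf e,\mathbf e)+f^{-1}\tr_{\mathbf e^\perp}\Hess f\Bigr].
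\]
Since $\varphi$ is convex, $f^{-1}\tr_{\mathbf e^\perp}\Hess f\ge c_0/z$. With \eqref{eq:A} this gives $q\ge(E/f)^2c_0/(2z)$.

The arclength element is $(E/f)\,d\lambda$, and $f\le1$. A descent crosses the layer $-4\le x\le-3$, where $z=\epsilon$. We may take $c_1=c_0d/2$, where $d$ is the smaller of the widths of this layer in $W_1$ and $W_2$.
\end{proof}

\subsection{The cost of an excursion}

\begin{lemma}
\label{lem:cost}
There is a constant $C_*>0$, independent of the ray and of $\epsilon$, such that every excursion $J$ with a finite end satisfies
\begin{equation}
\int_J|q|\,d\lambda\le C_*\sum_{\text{finite ends}}E .
\label{eq:cost}
\end{equation}
A ray that meets neither core is a generator of $\{u=0\}\times F$.
\end{lemma}

\begin{proof}
Call a maximal subinterval of $J$ in $\{-2<x<0\}$ a \emph{passage}. The remaining closed subintervals lie in $D\times F$, and we call them \emph{flights}. The projection of a flight to $D$ is a straight segment, possibly a single point.

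\emph{Step 1: there are at most four passages and five flights.}
Suppose $J$ contains two passages in $C_1$. The earlier one ends on the seam. If it ends at $t<0$, Lemma~\ref{lem:turn}(ii) shows that the ray crosses the seam transversally. Strict convexity of $\Gamma_1$ then prevents a return at any $t\le0$.

In either case, the later passage starts on the seam at $t\ge0$. By Lemma~\ref{lem:turn}, $x$ decreases along it until it reaches $-2$, and this ends the excursion. So there are at most two passages in $C_1$, and by symmetry at most two in $C_2$.

\emph{Step 2: on a passage, $\int|q|\,d\lambda\le CE$.}
Here $E$ may be evaluated anywhere on the passage. We have $d\lambda=f^2|dt|/E$ and $|q|\le CE^2$. In the band with $t\le-2$ we have $w=e^t$, so $|q|\le Ce^{2t}E^2$ there. This part contributes at most $CE$.

It remains to bound the $t$-duration of the rest. The range $-2\le t\le1$ is bounded, and Lemma~\ref{lem:turn} bounds the time spent at $t\ge1$. For $t\le-2$, a ray that leaves the band on either side cannot turn back, by Lemma~\ref{lem:turn}. The times $t\le-2$ spent outside the band thus form at most two intervals, each of length at most $C$.

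This also shows that a passage can be unbounded only in the direction $t\to-\infty$, and that it then lies in the band for all sufficiently negative $t$.

\emph{Step 3: a passage with no end at $x=-2$ lies in the collar and has $E\le Cp$.}
If both ends lie on the seam, $x$ has an interior minimum. By Lemma~\ref{lem:turn}(i) this minimum exceeds $-\frac12$, and there \eqref{eq:collar} gives $E=fp\le\frac32p$.

If the passage is unbounded, it runs between the band and the seam, so by the same lemma it stays in $x\ge-\frac12$. As $t\to-\infty$, $E$ is constant and $\dot x\to0$ along a sequence. Again $E\le\frac32p$.

\emph{Step 4: all energies are controlled by those at the finite ends.}
A passage with an end at $x=-2$ is the first or last piece of $J$, and its energy is comparable to the energy at that end. The other passages and the flights form a connected interval in the product region, so they share one value of $p$. On a seam $f=1$, so $p\le E$ there. By Step 3, if $J$ has a finite end, then every passage has $E\le C\sum_{\text{finite ends}}E$.

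\emph{Step 5: flights.}
On a flight, $k^u,k^v\ge0$ are constant, $p^2=k^uk^v$, and $|q|\le Cp^2$. An unbounded flight has $k^u=0$, because $u$ is bounded on $D$. Then $p=0$ and $q=0$. For a bounded flight,
\[
\int|q|\,d\lambda\le Ck^uk^v\,\Delta\lambda=Ck^u\,\Delta v .
\]
At either seam, $E=\frac12(V_tk^u+U_tk^v)$ and $|v|=|V|\le CV_t$. Hence $k^u|v|\le CE$ at each endpoint. The flight therefore costs at most $C$ times the sum of the energies of the two adjacent passages. Steps 1, 2, 4 and 5 together prove \eqref{eq:cost}.

\emph{Step 6: rays missing both cores.}
Now $J$ is the whole ray, and $p$ is constant along it. If $p\ne0$, there are no unbounded flights, so the first and last pieces are unbounded passages. By Step 2, the first lies in $C_1$ and the last in $C_2$. This contradicts \eqref{eq:oneway}.

Thus $p=0$, and Step 3 excludes passages altogether. The ray projects to a complete null line contained in $D$, and the only such line is $u=0$.
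\end{proof}

\subsection{Existence and sign of the ANEC integral}

\begin{proof}[Proof of Theorem~\ref{thm:any}\textup{(b)} and \textup{(c)}]
Fix $\epsilon\le\min\{1/A,\ c_1/(2C_*)\}$. By Lemma~\ref{lem:gain}, each descent then contributes at least $2C_*E$.

We first show that the future half-integral of $q$ has a limit in $(-\infty,+\infty]$. If there are finitely many excursions to the future, then $q$ is eventually positive or is absolutely integrable, by Lemmas~\ref{lem:gain} and~\ref{lem:cost}.

If there are infinitely many, the ray eventually stays in $\mathcal S$ or in $\{t\le-1\}\subset C_2$. In both regions $g_0$ is static, so $E$ is eventually a positive constant. Each late excursion then costs at most $2C_*E$ in absolute value, while its two descents contribute at least $4C_*E$. The half-integral therefore tends to $+\infty$.

The past half-integral behaves in the same way by symmetry. Hence $I_{\rm ANEC}$ exists as an independent-endpoint limit, and it equals $+\infty$ if the ray has infinitely many excursions.

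Suppose the ray meets a core and has finitely many excursions. Pair each excursion with the descents at its finite ends. By \eqref{eq:cost}, each such group contributes at least $C_*\sum E>0$. The rest of the ray lies in the cores, where $q>0$. Hence $I_{\rm ANEC}>0$.

The only remaining rays are the generators of $\{u=0\}\times F$. On them $w=1$ and $p=0$, so $q\equiv0$.
\end{proof}

\end{document}
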